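\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\es}{\emptyset}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mbW}{\mathbf{W}}
\newcommand{\mbbG}{\mathbb{G}}
\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbN}{\mathbb{N}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\tp}{\mathrm{tp}}

\title[A short proof of asymptotic elimination]
{A short proof of the asymptotic elimination of admissible aggregation
functions in lifted Bayesian networks}
\author{Claude}
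\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In statistical relational artificial intelligence, a lifted Bayesian network
describes a random relational structure on every finite domain. Queries about
this structure can be written in $PLA$, a logic with values in $[0,1]$ whose
variables are bound by aggregation functions. Koponen and Weitkämper proved
that, for noncritical networks, all admissible aggregation functions can be
asymptotically eliminated from such queries. We give a short and
self-contained proof of their theorem in its full generality. The random
structures of all sizes are built on one probability space, where they
eventually coincide with the initial segments of a single infinite structure.
After one application of Hoeffding's inequality, the rest of the proof is
concerned only with limits of sequences of reals.
\end{abstract}

\maketitle

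\section{Introduction}

\subsection{Aggregation functions}

An aggregation function summarizes lists of numbers by a single number, as the
maximum, the minimum and the arithmetic and geometric means do. Write
$[0,1]^{<\omega}$ for the set of finite nonempty sequences over $[0,1]$.

\begin{defin}
An \emph{aggregation function} is a map
$F : ([0,1]^{<\omega})^k \to [0,1]$ whose value is unchanged when the entries
within any one of its $k$ arguments are permuted.
\end{defin}

\subsection{Logic and probability distributions}

Two logics are involved. Queries belong to the many-valued logic $PLA$, where
aggregation functions play the role of quantifiers. The distribution comes from
a lifted Bayesian network, which generates the relations of a structure one
after another. The probability that a tuple enters a relation is selected by
conditions on the earlier relations. These conditions belong to the two-valued
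logic $CPL$, which can quantify over the whole domain and compare relative
frequencies.

\subsection{The problem and the method}

Koponen and Weitkämper \cite[Theorem~6.8]{KW1} proved the following, stated
precisely as Theorem~\ref{main theorem} below. If the thresholds used by the
network avoid a certain finite set, and the aggregation functions of a query
have a continuity property called admissibility, then on large domains the
query is uniformly close, with high probability, to a query without aggregation
functions.

Their proof has three parts. It imports estimates on the number of realizations
of atomic types from Koponen's analysis of lifted Bayesian networks
\cite{Kop20}. It introduces pseudometrics on sequences and a second definition
of admissibility, which is proved equivalent to the first. Finally it removes
an aggregation function in two stages, first for aggregation-free arguments and
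then for arguments that are close to such.

The proof given here uses no result from \cite{KW1} or \cite{Kop20}. It rests
on three observations.
\begin{enumerate}
\item Realizations of types need to be counted only in \emph{local}
structures, where the probability of $R(\bar a)$ depends on nothing outside
$\bar a$. There the relevant events are exactly independent. When the same
random numbers are used, the structure generated by the network is eventually
\emph{equal} to a local one, so no error terms have to be carried through the
network.

\item In a local structure every relative frequency is asymptotic to a rational
function of the domain size. This disposes of all quantifiers of $CPL$ at once.

\item Once the random numbers are fixed and the domain grows, the inputs of an
aggregation function form precisely the kind of sequence that the definition of
admissibility speaks about. So the definition applies as it stands, and the
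pseudometrics, the second definition and the two stages are not needed.
\end{enumerate}

\subsection{Related work}

Counting one-point extensions of atomic types goes back to the zero-one law of
Glebskii et al.\ \cite{Gle} and Fagin \cite{Fag}. Keisler and Lotfallah
\cite{KL} eliminated probability quantifiers with noncritical thresholds.
Koponen \cite{Kop20} extended this to $CPL$ and lifted Bayesian networks, and
showed that a noncritical network can be replaced asymptotically by a
quantifier-free one. Propositions~\ref{CPL has limits}
and~\ref{reduction to local} are versions of these two results of hers, and
only their short derivation is claimed here. Convergence testing sequences
originate with Jaeger \cite{Jae}. Generating a structure from independent
uniform variables indexed by tuples is a standard device from the theory of
exchangeable arrays \cite{Ald}, applied to statistical relational models by
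Jaeger and Schulte \cite{JS}.

The strategy of \cite{KW1} is used again in \cite{KW2} and put in abstract form
in \cite{KW3}. The latter article takes the counting estimates as an assumption
and also works with two notions of continuity. Adam-Day, Benedikt and Larrauri
\cite{ABL} eliminate means and suprema on dense Erd\H{o}s--R\'enyi graphs with
real node features by a direct induction. Their type-indexed ``controllers''
correspond to the limits in Definition~\ref{definition of limit}. Koponen
\cite{Kop25} proves an elimination theorem for real-valued relations with
independent values. These last two results do not cover lifted Bayesian
networks.

\subsection{Organization}

Sections~\ref{preliminaries}--\ref{networks} recall the setting of \cite{KW1},
and Section~\ref{statement} states the theorem. The whole proof is in
Section~\ref{proof section}.

\section{Preliminaries}\label{preliminaries}

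Throughout, $\sigma$ is a finite set of relation symbols of positive arities,
$[n] = \{1, \ldots, n\}$, and $\mbW_n$ is the set of $\sigma$-structures with
domain $[n]$. The reduct of $\mcA$ to $\sigma' \subseteq \sigma$ is
$\mcA \uhr \sigma'$. A tuple $\bar a$ has length $|\bar a|$ and set of entries
$\rng(\bar a)$. By $\bar x$ and $\bar y$ we denote disjoint, possibly empty,
tuples of distinct variables.

A \emph{$\sigma'$-type} $p(\bar x)$ will always mean a complete atomic type,
that is, a maximal consistent set of atomic and negated atomic
$\sigma'$-formulas in $\bar x$, equalities included. We identify it with its
conjunction, the empty conjunction being true. An $\es$-type is also called an
\emph{equality pattern}. We write $\#p$ for the number of distinct entries of a
tuple that realizes $p$.

Two probabilistic tools are used. Hoeffding's inequality \cite{Hoe} says that
if $X$ counts how many of $m$ independent events of probability $\alpha$ occur,
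then $|X - \alpha m| \geq t$ has probability at most $2e^{-2t^2/m}$, for every
$t > 0$. The Borel--Cantelli lemma says that if a sequence of events has
summable probabilities, then almost surely only finitely many of them occur.

\section{Probability logic with aggregation functions}

\begin{defin}{\bf (Syntax and semantics of $PLA(\sigma)$)}
Formulas $\varphi(\bar x)$, and their values
$\mcA(\varphi(\bar a)) \in [0,1]$ in a finite $\sigma$-structure $\mcA$, are
given by the following rules.
\begin{enumerate}
\item Each $c \in [0,1]$ is a formula with value $c$. Each atomic first-order
formula is a formula, with value $1$ where it is true and $0$ elsewhere.

\item From formulas $\varphi, \psi, \chi$ with values $u, v, z$ one may form
$\neg\varphi$, $\varphi \wedge \psi$, $\varphi \vee \psi$, $\varphi \to \psi$
and $\varphi\psi + (1 - \varphi)\chi$. Their values are $1-u$, $\min(u,v)$,
$\max(u,v)$, $\min(1, 1-u+v)$ and $uv + (1-u)z$.

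\item From formulas
$\varphi_1(\bar x, \bar y), \ldots, \varphi_k(\bar x, \bar y)$, an equality
pattern $p^=(\bar x, \bar y)$ and a $k$-ary aggregation function $F$ one may
form
\begin{equation}\label{aggregation}
F\big(\varphi_1(\bar x, \bar y), \ldots, \varphi_k(\bar x, \bar y) :
\bar y : p^=(\bar x, \bar y)\big),
\end{equation}
in which we regard all of $\bar x$ as free. Its value at $\bar a$ is
$F(\bar r_1, \ldots, \bar r_k)$, where $\bar r_i$ lists the numbers
$\mcA(\varphi_i(\bar a, \bar b))$ for all $\bar b$ that satisfy
$p^=(\bar a, \bar b)$. If there is no such $\bar b$, the value is $0$.
\end{enumerate}
A \emph{basic probability formula} is one of the form
$\bigwedge_{i=1}^m (\psi_i(\bar x) \to c_i)$, where $c_i \in [0,1]$ and each
$\psi_i$ is a conjunction of atomic and negated atomic formulas.
\end{defin}

\section{Lifted Bayesian networks and their probability distributions}
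\label{networks}

\subsection{Asymptotic equivalence}

\begin{defin}
Let $\mbbP_n$ be a probability distribution on $\mbW_n$ for each $n$. Formulas
$\varphi(\bar x)$ and $\psi(\bar x)$ of $PLA(\sigma)$ are \emph{asymptotically
equivalent} with respect to these distributions if, for every
$\varepsilon > 0$,
\[
\lim_{n\to\infty} \mbbP_n\Big(\Big\{\mcA \in \mbW_n :
\max_{\bar a \in [n]^{|\bar x|}}
\big|\mcA(\varphi(\bar a)) - \mcA(\psi(\bar a))\big| > \varepsilon
\Big\}\Big) = 0.
\]
\end{defin}

\subsection{Conditional probability logic and networks}

\begin{defin}{\bf (Syntax and semantics of $CPL(\sigma)$)}
The formulas of $CPL(\sigma)$ are built from atomic formulas by Boolean
connectives, by $\exists$, and by the \emph{comparisons}
\begin{equation}\label{comparison}
r + \|\varphi \mid \psi\|_{\bar y} \geq \|\theta \mid \tau\|_{\bar y}
\qquad\text{and}\qquad
\|\varphi \mid \psi\|_{\bar y} \geq \|\theta \mid \tau\|_{\bar y} + r,
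\end{equation}
which bind $\bar y$. Here $\varphi, \psi, \theta, \tau$ are formulas, and the
real number $r \geq 0$ is called a \emph{quantifier parameter} of every formula
containing the comparison.

For a finite structure $\mcA$ let
$\psi(\bar a, \mcA) = \{\bar b : \mcA \models \psi(\bar a, \bar b)\}$. The
\emph{proportion} $\|\varphi \mid \psi\|_{\bar y}$ has at $\bar a$ the value
\[
\frac{|(\varphi \wedge \psi)(\bar a, \mcA)|}{|\psi(\bar a, \mcA)|},
\]
which we take to be $0$ if the denominator vanishes. A comparison is true at
$\bar a$ if $\psi(\bar a, \mcA)$ and $\tau(\bar a, \mcA)$ are both nonempty and
the inequality holds. Connectives and $\exists$ have their usual meaning. We
write $\mcA(f(\bar a))$ for the value of a proportion $f$, and also for the
truth value, $0$ or $1$, of a $CPL$-formula $f$.
\end{defin}

\begin{defin}{\bf (Lifted Bayesian network)}
A \emph{lifted Bayesian network} $\mbbG$ for $\sigma$ is a directed acyclic
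graph on $\sigma$ together with, for each $R \in \sigma$, finitely many
\emph{aggregation formulas} $\chi_{R,i}(\bar x)$ and numbers
$\mu(R \mid \chi_{R,i}) \in [0,1]$. Each $\chi_{R,i}(\bar x)$ is a
$CPL$-formula over the parents of $R$, and $|\bar x|$ is the arity of $R$. In
every finite structure $\mcA$, every tuple $\bar a$ of this length must satisfy
$\chi_{R,i}$ for exactly one $i$. For this $i$ we put
$\mu_R(\mcA, \bar a) = \mu(R \mid \chi_{R,i})$.

The distribution on $\mbW_n$ \emph{induced by $\mbbG$} is
\begin{equation}\label{induced distribution}
\mbbP_n(\mcA) = \prod_{R \in \sigma} \
\prod_{\bar a \,:\, \mcA \models R(\bar a)} \mu_R(\mcA, \bar a)
\prod_{\bar a \,:\, \mcA \models \neg R(\bar a)}
\big(1 - \mu_R(\mcA, \bar a)\big).
\end{equation}
\end{defin}

\section{Admissibility and the main result}\label{statement}

\subsection{Admissibility}

\begin{defin}{\bf (Convergence testing sequence)}
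Let $c_1, \ldots, c_m \in [0,1]$ be distinct and let
$\alpha_1, \ldots, \alpha_m \in [0,1]$. A sequence
$\bar r_n \in [0,1]^{<\omega}$, $n \in \mbbN$, is \emph{convergence testing}
with these parameters if the lengths $|\bar r_n|$ increase strictly and the
following holds whenever $I_1 \ni c_1, \ldots, I_m \ni c_m$ are disjoint
intervals that are open in $[0,1]$. For large $n$ all entries of $\bar r_n$ lie
in $I_1 \cup \dots \cup I_m$, and for each $j$ the fraction of entries in $I_j$
tends to $\alpha_j$. A sequence of $k$-tuples
$(\bar r_{1,n}, \ldots, \bar r_{k,n})$ is convergence testing if each of its
$k$ coordinate sequences is, each with its own parameters.
\end{defin}

\begin{defin}\label{admissible}{\bf (Admissibility)}
A $k$-ary aggregation function $F$ is \emph{admissible} if
\begin{enumerate}
\item it is continuous on each set
$[0,1]^{n_1} \times \dots \times [0,1]^{n_k}$, and
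\item
$F(\bar r_{1,n}, \ldots, \bar r_{k,n}) -
F(\bar\rho_{1,n}, \ldots, \bar\rho_{k,n}) \to 0$
whenever the two sequences of $k$-tuples are convergence testing with the same
parameters and all the parameters $\alpha_j$ are positive.
\end{enumerate}
\end{defin}

\begin{rem}\label{common limit}
In the situation of (2), $F$ converges to a limit that depends only on the
parameters. Indeed, take one sequence with the given parameters and pass to a
subsequence along which $F$ converges. The subsequence is convergence testing
with the same parameters, so (2) compares it with every other such sequence.
\end{rem}

\subsection{Noncriticality}

Let $S(\mbbG)$ consist of $0$, $1$ and all the numbers
$\mu(R \mid \chi_{R,i})$ and $1 - \mu(R \mid \chi_{R,i})$.

\begin{defin}\label{noncritical}{\bf (Noncritical formula)}
For $\chi \in CPL(\sigma)$ let $l$ be the length of $\chi$ as a string plus the
largest arity in $\sigma$, and let $K = l^l |\sigma|$. We call $\chi$
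\emph{noncritical with respect to $\mbbG$} if none of its quantifier parameters
is a difference of two numbers, each obtainable from $S(\mbbG)$ by at most
$16^K$ additions, multiplications and divisions.
\end{defin}

Subformulas of a noncritical formula are noncritical, since they are shorter
and have no new quantifier parameters.

\subsection{The main result}

\begin{theor}\label{main theorem}
{\bf (Koponen and Weitkämper \cite{KW1})}
Suppose that all aggregation formulas of the lifted Bayesian network $\mbbG$
for $\sigma$ are noncritical with respect to $\mbbG$, and that all aggregation
functions in $\varphi(\bar x) \in PLA(\sigma)$ are admissible. Then, for the
distributions induced by $\mbbG$, some basic probability formula is
asymptotically equivalent to $\varphi(\bar x)$.
\end{theor}

\begin{cor}\label{convergence law}{\bf (Convergence law)}
Under the same assumptions, for each fixed tuple $\bar a$ of positive integers,
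the distribution of $\mcA(\varphi(\bar a))$ under $\mbbP_n$ converges weakly to
a distribution with finite support.
\end{cor}

\section{Asymptotic elimination of aggregation functions}\label{proof section}

Fix $\mbbG$ as in Theorem~\ref{main theorem}. List $\sigma$ as
$R_1, \ldots, R_s$ with parents before their children, and let
$\sigma_j = \{R_1, \ldots, R_j\}$. We first count realizations of types in
local structures. From the count we deduce that $\mbbG$ eventually generates a
local structure, and then that aggregation functions can be eliminated.

\subsection{Local structures}

Take independent random variables $U(R, \bar a)$, uniform on $[0,1)$, one for
each $R \in \sigma$ and each tuple $\bar a$ of positive integers whose length
is the arity of $R$. An \emph{outcome} is an assignment of values to all of
them. For each $n$, build a random $\mcA_n \in \mbW_n$ by declaring, for
$i = 1, \ldots, s$ in turn,
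\begin{equation}\label{network rule}
\mcA_n \models R_i(\bar a) \iff
U(R_i, \bar a) < \mu_{R_i}(\mcA_n \uhr \sigma_{i-1}, \bar a).
\end{equation}
By \eqref{induced distribution}, the distribution of $\mcA_n$ is $\mbbP_n$.

\begin{defin}{\bf (Local structure)}
Let $0 \leq j \leq s$. A \emph{local $\sigma_j$-structure} is a random
$\sigma_j$-structure $\mcM$ on the positive integers that is built, for
$i = 1, \ldots, j$ in turn, by a rule
\begin{equation}\label{local rule}
\mcM \models R_i(\bar a) \iff
U(R_i, \bar a) < \pi_i\big(\text{the type of $\bar a$ in }
\mcM \uhr \sigma_{i-1}\big),
\end{equation}
where $\pi_i$ is a nonrandom function with values in $S(\mbbG)$. We write
$\mcM_n$ for the substructure with domain $[n]$, and $\tp(\bar a)$ for the type
of $\bar a$ in $\mcM$.
\end{defin}

Let $\mcM$ be a local $\sigma_j$-structure, $p$ a $\sigma_j$-type, and
$\bar a$ a tuple with the equality pattern of $p$. If $\bar a$ agrees with $p$
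on $R_1, \ldots, R_{i-1}$, then $p$ determines the threshold $\pi$ in
\eqref{local rule} for each $R_i(\bar c)$ with
$\rng(\bar c) \subseteq \rng(\bar a)$. Induction on $i$ therefore gives:
\begin{itemize}
\item[$(*)$] $\tp(\bar a) = p$ if and only if each $U(R, \bar c)$ with
$R \in \sigma_j$ and $\rng(\bar c) \subseteq \rng(\bar a)$ lies in an interval
prescribed by $p$. The interval is $[0, \pi)$ or $[\pi, 1)$, according as $p$
asserts or denies $R(\bar c)$.
\end{itemize}
So the probability $w(p)$ that $\tp(\bar a) = p$ is the product of the lengths
of these intervals. It does not depend on $\bar a$, and each factor belongs to
$S(\mbbG)$. Call $p$ \emph{possible} if $w(p) > 0$. Restricting a possible type
to fewer variables gives a possible type.

\begin{lem}\label{counting}{\bf (Counting)}
Almost surely, both of the following hold.
\begin{itemize}
\item[(i)] Only possible types are realized in $\mcM$.
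\item[(ii)] For each possible type $p(\bar x, \bar y)$, with restriction
$q(\bar x)$,
\[
\big|\{\bar b \in [n]^{|\bar y|} : \tp(\bar a \bar b) = p\}\big|
= (1 + o(1))\, \frac{w(p)\, n^{\#p}}{w(q)\, n^{\#q}}
\]
as $n \to \infty$, uniformly for $\bar a \in [n]^{|\bar x|}$ of type $q$.
\end{itemize}
\end{lem}

\begin{proof}
There are countably many tuples and types. This proves (i) and allows us to fix
$p$ in (ii). We may also assume that $\bar y$ is a single variable $y$. The
general case follows by choosing the entries of $\bar b$ one at a time, because
the estimates are uniform and their product telescopes. If $p$ says that $y$
equals a variable of $\bar x$, then the count and the fraction are both $1$.

Otherwise $\#p = \#q + 1$. Let $\bar a \in [n]^{|\bar x|}$ have the equality
pattern of $q$. For $b \in [n] \setminus \rng(\bar a)$, let $E_b$ be the event
that all $U(R, \bar c)$ with $R \in \sigma_j$ and
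$b \in \rng(\bar c) \subseteq \rng(\bar a b)$ lie in the intervals prescribed
by $p$. By $(*)$, $E_b$ has probability $\alpha = w(p)/w(q) > 0$, and
$\tp(\bar a b) = p$ exactly when $\tp(\bar a) = q$ and $E_b$ occurs. The events
$E_b$ concern disjoint sets of variables, so they are independent. By
Hoeffding's inequality, the probability that for some $\bar a$ the number of
occurring $E_b$ differs from $\alpha(n - \#q)$ by at least $n^{2/3}$ is at most
$2n^{|\bar x|} e^{-2n^{1/3}}$. This is summable in $n$, so the Borel--Cantelli
lemma gives (ii).
\end{proof}

Call an outcome \emph{regular} if (i) and (ii) hold. For a regular outcome,
every possible type is realized in $\mcM_n$ for large $n$, by (ii) with
$\bar x$ empty. From now on, the point at which $n$ becomes ``large'' may
depend on the outcome, but never on the tuple $\bar a$.

\begin{defin}\label{definition of limit}{\bf (Limit)}
Let $f(\bar x)$ be a proportion, or a formula of $CPL$ or $PLA$, over
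$\sigma_j$. A \emph{limit} of $f$ in $\mcM$ is a nonrandom function $f^*$ from
the possible types in $\bar x$ to $[0,1]$ such that, for every regular outcome,
\[
\max_{\bar a \in [n]^{|\bar x|}}
\big|\mcM_n(f(\bar a)) - f^*(\tp(\bar a))\big| \to 0
\qquad \text{as } n \to \infty.
\]
\end{defin}

There are finitely many types in $\bar x$, so this can be checked for one type
at a time.

\begin{rem}\label{easy facts}
(a) Constants and atomic formulas have limits. Having a limit is preserved when
unused variables are added to $\bar x$. It is also preserved by the connectives
of both logics, since these are given by uniformly continuous functions.

(b) If $f$ takes only the values $0$ and $1$ and has a limit, then $f^*$ takes
only these values too. For a regular outcome and large $n$ we then have
$\mcM_n(f(\bar a)) = f^*(\tp(\bar a))$ for all $\bar a \in [n]^{|\bar x|}$.
\end{rem}

\subsection{Reduction of the network to a local structure}

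\begin{lem}\label{proportions}
If the $CPL$-formulas $\varphi(\bar x, \bar y)$ and $\psi(\bar x, \bar y)$ have
limits in $\mcM$, then so does $\|\varphi \mid \psi\|_{\bar y}$. Each nonzero
value of its limit has the form
\begin{equation}\label{quotient}
\sum_{p \in P} w(p) \Big/ \sum_{p \in Q} w(p),
\end{equation}
where $P$ and $Q$ are sets of types in $\bar x \bar y$.
\end{lem}

\begin{proof}
Fix a possible type $q(\bar x)$. For
$\theta \in \{\psi, \varphi \wedge \psi\}$, let $Z_\theta(t)$ be the polynomial
$\sum_p w(p)\, t^{\#p}$, summed over the possible
$p(\bar x, \bar y) \supseteq q$ with $\theta^*(p) = 1$. For a regular outcome
and large $n$, Remark~\ref{easy facts}(b) and Lemma~\ref{counting} give
\[
|\theta(\bar a, \mcM_n)| = (1 + o(1))\, \frac{Z_\theta(n)}{w(q)\, n^{\#q}},
\]
uniformly for $\bar a$ of type $q$. If $Z_\psi = 0$, the proportion is $0$ for
large $n$. Otherwise it is
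$(1 + o(1)) Z_{\varphi \wedge \psi}(n) / Z_\psi(n)$. Every summand of
$Z_{\varphi \wedge \psi}$ is a summand of $Z_\psi$, so this tends to the
quotient of the two coefficients of $t^{\deg Z_\psi}$.
\end{proof}

\begin{prop}\label{CPL has limits}
Let $j < s$. Every $\chi \in CPL(\sigma_j)$ that is noncritical with respect to
$\mbbG$ has a limit in every local $\sigma_j$-structure.
\end{prop}

\begin{proof}
We use induction on $\chi$, letting $\bar x$ list exactly its free variables.
Atomic formulas and connectives are covered by Remark~\ref{easy facts}(a). The
formula $\exists \bar y\, \psi$ has the same value as
$\|\psi \mid \psi\|_{\bar y}$, so Lemma~\ref{proportions} covers existential
quantifiers.

Let $\chi$ be a comparison as in \eqref{comparison}, and fix a possible type
$q(\bar x)$. By Lemma~\ref{proportions} the two proportions have limits, with
values $\alpha$ and $\beta$ at $q$, say. We claim that
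$r \neq \pm(\alpha - \beta)$. Let $l$ and $K$ be as in
Definition~\ref{noncritical}. Since $|\bar x \bar y| \leq l$, there are at most
$K$ equality patterns and at most $K$ atomic formulas $R(\bar z)$ in the
variables $\bar x \bar y$. Hence there are at most $K2^K$ types $p$ in these
variables, and each $w(p)$ is a product of at most $K$ members of $S(\mbbG)$.
So \eqref{quotient} is obtained from $S(\mbbG)$ by fewer than
$2K^2 2^K \leq 16^K$ operations. As also $0 \in S(\mbbG)$, noncriticality
proves the claim.

The two sides of the inequality in $\chi$ thus tend to different numbers,
uniformly for $\bar a$ of type $q$. For large $n$, the truth value of the
inequality at such $\bar a$ is therefore determined by $\alpha$, $\beta$ and
$r$. The remaining requirements of $\chi$ are $\exists \bar y\, \psi$ and
$\exists \bar y\, \tau$, and these have limits as shown above. Hence $\chi$ has
a limit.
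\end{proof}

\begin{prop}\label{reduction to local}
There is a local $\sigma$-structure $\mcM$ such that, almost surely,
$\mcA_n = \mcM_n$ for all large $n$.
\end{prop}

\begin{proof}
By induction on $j$ we find a local $\sigma_j$-structure $\mcM$ such that,
almost surely, $\mcA_n \uhr \sigma_j = \mcM_n$ for large $n$. For $j = 0$ there
is nothing to do. Suppose that $\mcM$ has been found for some $j < s$, and let
$R = R_{j+1}$. By Proposition~\ref{CPL has limits}, each $\chi_{R,i}(\bar x)$
has a limit in $\mcM$. Every tuple satisfies exactly one $\chi_{R,i}$, so by
Remark~\ref{easy facts}(b) each possible type $q(\bar x)$ has
$\chi_{R,i}^*(q) = 1$ for exactly one $i$. Put
$\pi_{j+1}(q) = \mu(R \mid \chi_{R,i})$ for this $i$, and let $\pi_{j+1}$ be
$0$ on the other types. Then almost surely, for large $n$ and all
$\bar a \in [n]^{|\bar x|}$,
\[
\mu_R(\mcA_n \uhr \sigma_j, \bar a) = \mu_R(\mcM_n, \bar a)
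= \pi_{j+1}(\tp(\bar a)).
\]
So \eqref{network rule} and \eqref{local rule} compare $U(R, \bar a)$ with the
same number, and the expansion of $\mcM$ defined by $\pi_{j+1}$ is as required.
\end{proof}

\subsection{Elimination of admissible aggregation functions}

\begin{prop}\label{PLA has limits}
Every $\varphi(\bar x) \in PLA(\sigma)$ with only admissible aggregation
functions has a limit in every local $\sigma$-structure $\mcM$.
\end{prop}

\begin{proof}
By induction and Remark~\ref{easy facts}(a), we may assume that $\varphi$ is
the formula \eqref{aggregation} and that $\varphi_1, \ldots, \varphi_k$ have
limits. Fix a possible type $q(\bar x)$. If $q$ contradicts $p^=$, take
$\varphi^*(q) = 0$. Otherwise let $P$ be the set of possible types in
$\bar x \bar y$ that extend both $q$ and $p^=$, and let $d = \#p^= - \#q$.

If $d = 0$, then $P$ has a single member $p$, and each $\bar a$ of type $q$ has
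a single $\bar b$ with $p^=(\bar a, \bar b)$. So $F$ is applied to sequences of
length one. By Definition~\ref{admissible}(1) we can take
$\varphi^*(q) = F(\varphi_1^*(p), \ldots, \varphi_k^*(p))$.

Let $d > 0$. Fix a regular outcome and, for each large $n$, an \emph{arbitrary}
tuple $\bar a_n \in [n]^{|\bar x|}$ of type $q$. Then
$\mcM_n(\varphi(\bar a_n)) = F(\bar r_{1,n}, \ldots, \bar r_{k,n})$, where
\[
\bar r_{i,n} = \big(\mcM_n(\varphi_i(\bar a_n, \bar b)) :
\bar b \in [n]^{|\bar y|} \text{ and } p^=(\bar a_n, \bar b)\big).
\]
The length of $\bar r_{i,n}$ is $(n - \#q) \cdots (n - \#q - d + 1)$, which is
strictly increasing for large $n$ and asymptotic to $n^d$. Group the entries
according to $p = \tp(\bar a_n \bar b)$, which belongs to $P$ by
Lemma~\ref{counting}(i). By Lemma~\ref{counting}(ii), the fraction of entries
in the group of $p$ tends to $w(p)/w(q) > 0$. By the induction hypothesis, the
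entries in this group tend uniformly to $\varphi_i^*(p)$. Hence
$\bar r_{i,n}$, from some $n$ on, is convergence testing. Its parameters are
the distinct values $c$ of $\varphi_i^*$ on $P$ and the positive numbers
\[
\alpha_{i,c} = \sum_{p \in P,\ \varphi_i^*(p) = c} \frac{w(p)}{w(q)}.
\]
These depend neither on the outcome nor on the choice of the $\bar a_n$. By
Remark~\ref{common limit}, $\mcM_n(\varphi(\bar a_n))$ therefore converges to a
number $\varphi^*(q)$ that depends on neither. Choosing each $\bar a_n$ to
maximize $|\mcM_n(\varphi(\bar a_n)) - \varphi^*(q)|$ shows that the
convergence is uniform over the tuples of type $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem} and
Corollary~\ref{convergence law}]
Take $\mcM$ from Proposition~\ref{reduction to local} and $\varphi^*$ from
Proposition~\ref{PLA has limits}. Let $\psi(\bar x)$ be the basic probability
formula
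\[
\bigwedge_{q \text{ possible}} \big(q(\bar x) \to \varphi^*(q)\big).
\]
It takes the value $\varphi^*(q)$ at every tuple of possible type $q$. Almost
surely the outcome is regular and $\mcA_n = \mcM_n$ for large $n$, and in that
case
\[
\max_{\bar a \in [n]^{|\bar x|}}
\big|\mcA_n(\varphi(\bar a)) - \mcA_n(\psi(\bar a))\big| \to 0.
\]
Almost sure convergence implies convergence in probability, and $\mcA_n$ has
distribution $\mbbP_n$. This proves the theorem. For fixed $\bar a$ we also get
$\mcA_n(\varphi(\bar a)) \to \varphi^*(\tp(\bar a))$ almost surely, which
proves the corollary.
\end{proof}

\section{Conclusion}

We have derived the elimination theorem of \cite{KW1} from one count of
realizations of types. Each hypothesis enters at a single point. Noncriticality
excludes a tie between the two sides of a comparison. The first admissibility
condition handles aggregation over one tuple, and is needed only for sequences
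of length one. The second handles aggregation over a growing set of tuples. Of
the connectives we used only continuity, so the same proof applies when $PLA$
is extended by arbitrary continuous connectives.

\end{document}
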